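# Smooth Sensitivity: Second-Order Optimal Noise for Pure Differential Privacy in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which noise should be used with the smooth sensitivity of Nissim, Raskhodnikova, and Smith [2]. For every dimension $n$, every norm, and every smoothing parameter $\beta\le\varepsilon/n$, we give an explicit noise whose expected cost is within a factor $e^{\varepsilon^2/2}$ of optimal, simultaneously for all norm-monotone costs. The benchmark includes every $\varepsilon$-differentially private rule, additive or not, that sees only the query value and its smooth sensitivity. For $\beta>\varepsilon/n$, no such rule has a nontrivial accuracy guarantee. In dimension one, our noise improves on the PolyPlace distribution of Hladík and Tětek [4]. The proof extends the rearrangement method of Melbourne, Diaz, and Asoodeh [5] from translations to dilations, and then changes the radial variable so that the extreme points of a relaxed problem are staircases.

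## I. Introduction

A randomized mechanism $M$ is $\varepsilon$-differentially private ($\varepsilon$-DP) [1] if
$$\Pr(M(D)\in A)\le e^{\varepsilon}\Pr(M(D')\in A)$$
for all neighboring datasets $D\sim D'$ and all measurable $A$. The basic way to release a query $q(D)\in\mathbb R^n$ is to add noise scaled to its global sensitivity. For statistics such as the median, the global sensitivity can be far larger than the effect of one record on a typical dataset.

Smooth sensitivity [2] is the standard remedy. One finds an upper bound $S(D)$ on the local sensitivity that changes by a factor of at most $e^\beta$ between neighbors, and releases
$$M(D)=q(D)+S(D)\,X. \tag{1}$$
The noise $X$ must now hide both a shift and a dilation. This raises a question that goes back to the introduction of the framework: *given $\varepsilon$ and $\beta$, which noise gives the smallest error, and can a mechanism that is not of the form (1) do better?*

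For pure DP, Nissim et al. [2] used densities proportional to $1/(1+|x|^\gamma)$. Bun and Steinke [3] improved on these with Student's $t$ distribution, and also showed that heavy tails are unavoidable. Hladík and Tětek [4] then introduced the scalar PolyPlace distribution, which is valid for all $\beta<\varepsilon$ and tends to the Laplace distribution as $\beta\to0$. To our knowledge, no lower bound matching any of these constructions was known for a fixed ratio $\beta/\varepsilon>0$, even for $n=1$.

We prove such a lower bound in every dimension and give a noise that attains it up to a second-order factor.

**Theorem 1 (Informal).** *Fix any norm on $\mathbb R^n$, and consider all $\varepsilon$-DP rules that use the data only through $(q(D),S(D))$.*

1. *If $\beta\le\varepsilon/n$, there is an explicit noise $X_\star$ for which (1) is $\varepsilon$-DP and, for every norm-monotone cost, has expected cost at most*
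$$\exp\Big(\frac{\varepsilon(\varepsilon+(n+2)\beta)}{8}\Big)\le e^{\varepsilon^2/2}$$
*times that of the best rule.*
2. *If $\beta>\varepsilon/n$, no rule keeps the error within any fixed multiple of $S(D)$ with probability bounded away from zero.*

The term $\varepsilon^2/8$ in this guarantee cannot be reduced. Two further results cover larger $\varepsilon$. For moment costs, $X_\star$ is asymptotically optimal whenever $n\to\infty$ and $\varepsilon=o(n)$. For arbitrary $\varepsilon$, staircases with geometrically growing steps match the optimal $\varepsilon$-DP cost while spending $\varepsilon+2n\beta$.

Our starting point is the proof by Melbourne, Diaz, and Asoodeh [5] that staircase noise is optimal for global sensitivity. They express privacy as an inclusion between level sets of the density and show by the Brunn–Minkowski inequality that rearrangement preserves it. They then pass to profiles of maximal decay, whose extreme points are staircases. We take all three steps from their work.

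The new difficulty is that a dilation carries a Jacobian. The radial problem therefore has a continuum of constraints with different prices, and there is no evident profile of maximal decay. We construct a radial clock in which a suitable subfamily of the constraints becomes invariant under unit translation (Lemma 1). Staircases solve this relaxed problem (Lemma 2), and each has nearly the same tails as one smooth reference law (Lemma 3). Capping the slope of that law gives a private noise.

### A. More Related Work

For global sensitivity, staircase optimality was proved by Geng and Viswanath [6] for scalar queries, by Kulesza, Suresh, and Wang [7] for the first moment in any dimension, and in [5] for all norm-monotone costs. That setting is the limit $\beta\to0$ of ours. In this limit $X_\star$ becomes the $K$-norm noise of Hardt and Talwar [8].

The closest construction is PolyPlace [4]. The two power laws in our density are its $n$-dimensional analogue, and we owe this shape to that paper. The smaller scale, the exponential middle piece, and the lower bounds are new here.

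Smooth sensitivity has also been combined with concentrated and Rényi DP [3], [9], and recent applications still use Cauchy noise [10]. The inverse sensitivity mechanism [11] uses more information about the dataset than the pair $(q(D),S(D))$. Our reduction to additive noise is an instance of the classical Hunt–Stein averaging argument [12].

### B. Paper Organization

Section II defines the model and the noise. Section III reduces the design problem to one dimension, and Section IV proves the optimality results. Section V covers sampling and comparisons, and Section VI discusses limitations. The supporting proofs are in Appendices A–E.

### C. Notation

We fix a norm $\|\cdot\|$ on $\mathbb R^n$ with open unit ball $\mathbb B$, and write $|A|$ for Lebesgue measure. The image of a measure $\mu$ under a map $g$ is $g_\#\mu$. Inequalities between measures are meant on every Borel set. The fractional part of $z$ is $\{z\}=z-\lfloor z\rfloor$. Throughout, $\varepsilon,\beta>0$.

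## II. Basic Definitions and Preliminaries

### A. Smooth Sensitivity

**Definition 1 ([2]).** A positive function $S$ is a *$\beta$-smooth bound* for $q$ if, for all $D\sim D'$,
$$\|q(D)-q(D')\|\le S(D)\qquad\text{and}\qquad S(D')\le e^\beta S(D).$$

**Definition 2.** A *rule* is a Markov kernel $K(y,s)$ from $\mathbb R^n\times(0,\infty)$ to $\mathbb R^n$. It is *$\varepsilon$-private* if $D\mapsto K(q(D),S(D))$ is $\varepsilon$-DP for every query $q$ and every $\beta$-smooth bound $S$. A noise $X$ is $\varepsilon$-private if the additive rule $K(y,s)=y+sX$ is.

We use $K(y,s)$ both for the distribution and for a sample from it. Call a map $g(x)=e^tx+u$ a *move* if $|t|\le\beta$ and $\|u\|\le\min(1,e^t)$. The neighbor relation is symmetric, so a rule is $\varepsilon$-private if and only if
$$K(y+su,\,se^t)\le e^\varepsilon K(y,s)\quad\text{for all }(y,s)\text{ and all moves}. \tag{2}$$
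Necessity follows by considering datasets that consist of one binary record. In particular, a noise with law $\mu$ is $\varepsilon$-private if and only if $g_\#\mu\le e^\varepsilon\mu$ for every move $g$.

**Assumption 1.** The cost is *norm-monotone*: $\Phi(x)=\varphi(\|x\|)$ for a nondecreasing $\varphi:[0,\infty)\to[0,\infty]$.

Errors are measured in units of the smooth bound. Set
$$\mathcal R_\Phi(K)=\sup_{y,s}\ \mathbb E\,\Phi\Big(\frac{K(y,s)-y}{s}\Big),\qquad \mathrm{OPT}(\Phi)=\inf_{K\ \varepsilon\text{-private}}\mathcal R_\Phi(K).$$
An additive rule has $\mathcal R_\Phi=\mathbb E\Phi(X)$. We call $K$ *degenerate* if $\inf_{y,s}\Pr(\|K(y,s)-y\|\le rs)=0$ for every $r$. A degenerate rule has $\mathcal R_\Phi(K)=\sup\varphi$, the worst possible value.

For $\beta\le\varepsilon/n$, put
$$\alpha=\frac\varepsilon\beta,\qquad a=\frac1{e^\beta-1},\qquad b=\frac{na}{\alpha},\qquad \kappa=\beta a .$$
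Then $\alpha\ge n$, $b\le a$, and $1-\beta/2\le\kappa\le e^{-\beta/2}$.

**Definition 3.** Let $V_0(0)=V_\star(0)=0$ and
$$V_0'(r)=\begin{cases}\dfrac{\alpha-n}{a-r},&r<b,\\[8pt] \dfrac{\alpha+n}{a+r},&r\ge b,\end{cases}\qquad V_\star'(r)=\min\{V_0'(r),\varepsilon\}.$$
The *reference noise* $X_0$ and the *capped noise* $X_\star$ have densities $f_0\propto e^{-V_0(\|x\|)}$ and $f_\star\propto e^{-V_\star(\|x\|)}$.

The slope $V_0'$ is nondecreasing before $b$ and decreasing after $b$, with maximum $V_0'(b)=\alpha/a$. The reference noise is only a benchmark, and we do not claim that it is private.

### B. Rearrangements

For a bounded probability density $f$ and $\lambda>0$, define
$$R(\lambda)=\big(|\{f>\lambda\}|/|\mathbb B|\big)^{1/n}.$$
The function $R$ is nonincreasing and right-continuous. Hence there is a nonincreasing right-continuous $\rho:[0,\infty)\to[0,\infty)$ such that
$$\rho(r)>\lambda\iff R(\lambda)>r. \tag{3}$$
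The *rearrangement* $f^*(x)=\rho(\|x\|)$ is a probability density, since its level sets have the same volumes as those of $f$.

We use the Brunn–Minkowski inequality [13] in the following form: for every nonempty Borel set $A$ and $h>0$,
$$|A+h\mathbb B|^{1/n}\ge|A|^{1/n}+h|\mathbb B|^{1/n}.$$
Also, if $X$ has density $\rho(\|x\|)$, then $\|X\|$ has density $n|\mathbb B|r^{n-1}\rho(r)$.

### C. Stochastic Domination

Write $U\prec W$ if $\Pr(U>r)\le\Pr(W>r)$ for all $r$. This implies $\mathbb E\varphi(U)\le\mathbb E\varphi(W)$ for nondecreasing $\varphi\ge0$. It holds whenever the density of $W$ divided by that of $U$ is nondecreasing.

Jensen's inequality and Hoeffding's lemma [14] give, for $\theta\in[0,1]$ and $x\in\mathbb R$,
$$\theta x\le\log(1-\theta+\theta e^x)\le\theta x+x^2/8. \tag{4}$$

## III. From Rearrangement to Smooth Sensitivity

We first show that additive noise loses nothing.

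**Proposition 1.** *Let $K$ be an $\varepsilon$-private rule that is not degenerate. There is an $\varepsilon$-private noise $X$ with $\mathbb E\Phi(X)\le\mathcal R_\Phi(K)$ for every norm-monotone $\Phi$.*

The proof, in Appendix A, averages the normalized error over a large set of locations and scales.

Next we remove the angular variables. A move with dilation parameter $t$ sends a point of norm $r$ to a point of norm at most
$$T_t(r)=e^tr+\min(1,e^t).$$

**Definition 4.** A nonincreasing right-continuous $\rho:[0,\infty)\to(0,\infty)$ is an *admissible profile* if $\rho(\|x\|)$ is a probability density and
$$\rho(T_t(r))\ge e^{-\varepsilon-nt}\rho(r)\qquad\text{for all }r\ge0,\ |t|\le\beta. \tag{5}$$

**Theorem 2.** *Every admissible profile defines an $\varepsilon$-private noise. Conversely, every $\varepsilon$-private noise $X$ has a bounded density, its rearrangement $X^*$ has an admissible profile, and $\|X^*\|\prec\|X\|$.*

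The Brunn–Minkowski inequality enters here. A dilation scales a level set and its rearrangement in the same way, so the argument of [5] applies to all moves at once. Details are in Appendix B.

**Proposition 2.** *If $\beta\le\varepsilon/n$, then $X_\star$ has an admissible profile, and $f_\star\le e^{\varepsilon\beta/4}f_0$.*

This is proved in Appendix C. Together, the three statements give an exact one-dimensional form of the problem.

**Corollary 1.** *If $\beta>\varepsilon/n$, every $\varepsilon$-private rule is degenerate. If $\beta\le\varepsilon/n$, then*
$$\mathrm{OPT}(\Phi)=\inf_{\rho\text{ admissible}}\ n|\mathbb B|\int_0^\infty\varphi(r)\rho(r)r^{n-1}\,dr .$$

*Proof.* A nondegenerate private rule yields an admissible profile by Proposition 1 and Theorem 2. Taking $r=0$ and $t=-\beta$ in (5) gives $\rho(0)\ge\rho(e^{-\beta})\ge e^{n\beta-\varepsilon}\rho(0)$, so $n\beta\le\varepsilon$. For the second claim, the same two results replace any nondegenerate rule by an admissible profile of no larger cost. A degenerate rule is no better than $X_\star$. ∎

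## IV. Optimality of the Capped Noise

Set $c=\varepsilon+n\beta$, and suppose for now that $n\beta<\varepsilon$, so that $b<a$. Define the *clock* $r(z)$, $z\ge0$, by $r(0)=0$ and
$$r'(z)=\begin{cases}\beta(a-r(z)),&r(z)<b,\\ \beta(a+r(z)),&r(z)\ge b.\end{cases}$$
This is an increasing bijection of $[0,\infty)$. Let $m$ be the density of the clock time at which $r(z)=\|X_0\|$.

**Lemma 1.** *The function $e^{\varepsilon z}m(z)$ is nondecreasing. If $X$ has an admissible profile, the clock time of $\|X\|$ has density $Lm$, where $L$ is positive and right-continuous, and*
$$L(z+1)\ge L(z),\qquad z\mapsto e^{-cz}L(z)\ \text{ is nonincreasing}. \tag{6}$$

The extremal solutions of (6) are periodic. Among the periodic solutions, the extreme rays are
$$h_\gamma(z)=e^{c\{z-\gamma\}},\qquad \gamma\in(0,1].$$
Note that $e^{-cz}h_\gamma(z)$ is proportional to the staircase $e^{-c\lfloor z-\gamma\rfloor}$. The next lemma is a weighted form of the maximal-decay and extreme-point steps of [5].

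**Lemma 2.** *Let $c>0$ and let $m$ be any probability density on $[0,\infty)$. Let $L$ be positive and right-continuous, satisfy (6), and have $\int Lm=1$. For every nondecreasing $g:[0,\infty)\to[0,\infty]$ there is $\gamma\in(0,1]$ such that*
$$\frac{\int g\,h_\gamma m}{\int h_\gamma m}\le\int g\,Lm .$$

Although $h_\gamma$ oscillates by a factor $e^c$, its effect on tail probabilities is only of second order.

**Lemma 3.** *Let $c=\varepsilon+n\beta$, and let $m$ be a probability density on $[0,\infty)$ with $e^{\varepsilon z}m(z)$ nondecreasing. For all $\gamma$ and all $y\ge0$,*
$$\frac{\int_y^\infty h_\gamma m}{\int_0^\infty h_\gamma m}\ge e^{-\varepsilon c/8}\int_y^\infty m .$$

These lemmas are proved in Appendix D. They yield our main result.

**Theorem 3.** *Let $0<\beta\le\varepsilon/n$. The noise $X_\star$ is $\varepsilon$-private, and for every $\Phi$ satisfying Assumption 1,*
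$$e^{-\varepsilon(\varepsilon+n\beta)/8}\,\mathbb E\Phi(X_0)\ \le\ \mathrm{OPT}(\Phi)\ \le\ \mathbb E\Phi(X_\star)\ \le\ e^{\varepsilon\beta/4}\,\mathbb E\Phi(X_0). \tag{7}$$
*Consequently,*
$$\mathbb E\Phi(X_\star)\le e^{\varepsilon(\varepsilon+(n+2)\beta)/8}\,\mathrm{OPT}(\Phi)\le e^{\varepsilon^2/2}\,\mathrm{OPT}(\Phi).$$

*Proof.* Privacy and the last two inequalities in (7) follow from Proposition 2 and Theorem 2.

For the first inequality, assume $n\beta<\varepsilon$. By Corollary 1, it suffices to consider a noise $X$ with an admissible profile. Put $g(z)=\varphi(r(z))$. Lemmas 1 and 2 give a $\gamma$ with
$$\mathbb E\Phi(X)=\int g\,Lm\ \ge\ \frac{\int g\,h_\gamma m}{\int h_\gamma m}.$$
Each set $\{g>\lambda\}$ is empty or a half-line. Applying Lemma 3 to these sets and integrating over $\lambda>0$ bounds the right side below by
$$e^{-\varepsilon c/8}\int gm=e^{-\varepsilon c/8}\,\mathbb E\Phi(X_0).$$

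Now let $n\beta=\varepsilon$. A rule that is private for $\beta$ is private for every $\beta'<\beta$, so the bound just proved applies with $\beta'$. As $\beta'\uparrow\beta$, the slopes $V_0'$ stay bounded and converge almost everywhere. The functions $e^{-V_0(\|x\|)}$ have a common majorant of order $(1+\|x\|)^{-2n}$. Hence the densities $f_0$ converge pointwise, and Fatou's lemma completes the proof. ∎

A simpler clock gives a result suited to large $\varepsilon$. Let $\zeta(r)=\beta^{-1}\log(1+r/a)$. For $d>n\beta$, let the *geometric staircase* $Z_{d,\gamma}$ have density proportional to
$$\exp\big(-d\,\lfloor\zeta(\|x\|)-\gamma\rfloor\big).$$

**Theorem 4.** *The noise $Z_{d,\gamma}$ is $(d+n\beta)$-private. For $\beta\le\varepsilon/n$ and every norm-monotone $\Phi$,*
$$\inf_\gamma\mathbb E\Phi(Z_{\varepsilon+n\beta,\gamma})\ \le\ \mathrm{OPT}(\Phi)\ \le\ \inf_\gamma\mathbb E\Phi(Z_{\varepsilon-n\beta,\gamma}),$$
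*where the upper bound requires $\varepsilon>2n\beta$.*

*Proof.* Since $a+T_\beta(r)=e^\beta(a+r)$, we have $\zeta(T_\beta(r))=\zeta(r)+1$. The profile $\rho$ of $Z_{d,\gamma}$ therefore satisfies
$$\rho(T_t(r))\ge\rho(T_\beta(r))=e^{-d}\rho(r)\ge e^{-(d+n\beta)-nt}\rho(r).$$
Theorem 2 gives the privacy claim, and hence the upper bound.

For the lower bound, let $\rho$ be admissible and put $\tilde r(z)=a(e^{\beta z}-1)$. Take
$$m(z)\propto e^{-cz}\tilde r(z)^{n-1}\tilde r'(z),\qquad L(z)\propto e^{cz}\rho(\tilde r(z)).$$
The weight $m$ is integrable because $c>n\beta$. Monotonicity of $\rho$ and (5) with $t=\beta$ give (6). The normalization of $h_\gamma m$ is the density of $\zeta(\|Z_{c,\gamma}\|)$. Lemma 2 and Corollary 1 finish the proof. ∎

As $\beta\to0$, both families in Theorem 4 tend to the ordinary staircases of [5]–[7].

This limit also shows that the term $\varepsilon^2/8$ in Theorem 3 is sharp. Take $n=1$ and $\Phi(x)=\mathbf 1\{|x|>1/2\}$. The cost of $X_\star$ tends to the Laplace value $e^{-\varepsilon/2}$. The cost of the private noise $Z_{\varepsilon-\beta,1/2}$ tends to $e^{-\varepsilon/2}/\cosh(\varepsilon/2)$. The ratio of the two is $\cosh(\varepsilon/2)=e^{\varepsilon^2/8+O(\varepsilon^4)}$.

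## V. Sampling and Comparisons

### A. Sampling Procedure

The cap in Definition 3 is active between
$$r_1=a-\frac{\alpha-n}{\varepsilon}\qquad\text{and}\qquad r_2=\frac{\alpha+n}{\varepsilon}-a .$$
The density $f_\star$ is continuous, and on the three pieces it is proportional to
$$\begin{cases}(a-\|x\|)^{\alpha-n},&\|x\|<r_1,\\ e^{-\varepsilon\|x\|},&r_1\le\|x\|\le r_2,\\ (a+\|x\|)^{-\alpha-n},&\|x\|>r_2.\end{cases}$$
The first piece is absent if $r_1\le0$.

To sample, choose a piece according to its mass and draw a radius $W$ from it. The three radial laws are truncations of $a\cdot\mathrm{Beta}(n,\alpha-n+1)$, of the Gamma law with shape $n$ and rate $\varepsilon$, and of $a\cdot\mathrm{BetaPrime}(n,\alpha)$. Then draw $Y$ uniformly from $\mathbb B$ and return $WY/\|Y\|$.

### B. Comparison with PolyPlace

For $n=1$, the PolyPlace noise of [4] is $X_{\mathrm{PP}}=X_0/\kappa$. We use the same formula for all $n$. The slope of its potential is that of Definition 3 with $a$ replaced by $1/\beta\ge a$. This slope is at most $\varepsilon$ and at most $V_0'$, hence at most $V_\star'$. Therefore
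$$\|X_\star\|\prec\|X_{\mathrm{PP}}\|, \tag{8}$$
so $X_\star$ is at least as good for every norm-monotone cost. For moments, Proposition 2 and $\kappa\le e^{-\beta/2}$ give
$$\mathbb E\|X_{\mathrm{PP}}\|^p\ge e^{(p/2-\varepsilon/4)\beta}\,\mathbb E\|X_\star\|^p .$$

Let $\varepsilon\to0$ with $p<\varepsilon/\beta$ and $\varepsilon/\beta$ fixed. By (7), the $p$-th moment of PolyPlace is $1+p\beta/2+O(\varepsilon^2)$ times the optimum, whereas that of $X_\star$ is $1+O(\varepsilon^2)$ times the optimum. For example, take $n=1$, $\varepsilon=0.2$, and $\beta=0.05$. Then $X_\star$ is within $0.9\%$ of optimal for every cost, while the mean squared error of PolyPlace exceeds that of $X_\star$ by more than $4.8\%$.

### C. Moments and High Dimension

The density of $\|X_0\|$ decays like $r^{-\alpha-1}$. So for $\beta\le\varepsilon/n$, Theorem 3 shows that a finite $p$-th moment is achievable exactly when $p<\varepsilon/\beta$. In high dimension, the leading term does not depend on $\beta$.

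**Corollary 2.** *Fix $p>0$. If $n\to\infty$, $\varepsilon=o(n)$, and $0<\beta\le\varepsilon/n$, then $\mathrm{OPT}(\|\cdot\|^p)$ and $\mathbb E\|X_\star\|^p$ are both $(1+o(1))(n/\varepsilon)^p$.*

The proof is in Appendix E. Thus smoothing has no leading-order cost up to the threshold $\beta=\varepsilon/n$, and beyond that threshold every private rule is degenerate.

## VI. Discussion and Limitations

Our results determine the optimal accuracy of the smooth sensitivity framework under pure DP to second order in $\varepsilon$. One noise achieves it for all norm-monotone costs, and non-additive rules offer no advantage.

We do not give a closed form for the exact minimizer at fixed $\varepsilon$ and $\beta$. Corollary 1 identifies the exact optimum with a one-dimensional linear program, which Theorems 3 and 4 only bracket. Neither bracket is tight when $\varepsilon/n$ and $\beta$ are both large.

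The lower bounds concern rules that see only $(q(D),S(D))$. Equivalently, they apply to all mechanisms on the data space $\mathbb R^n\times(0,\infty)$ whose neighbors are the pairs in (2). A mechanism that exploits further structure of a particular query can do better. We also require privacy and cost to use the same norm. Finally, the level-set argument is specific to pure DP, and we leave the approximate and concentrated versions of the question open.

## Appendix A. Proof of Proposition 1

Let $\mu_{y,s}$ be the law of $(K(y,s)-y)/s$. For a move $g(x)=e^tx+u$, put $\sigma_g(y,s)=(y+su,se^t)$. Condition (2) reads
$$g_\#\mu_{\sigma_g(y,s)}\le e^\varepsilon\mu_{y,s}. \tag{9}$$

The bijection $\sigma_g$ preserves the measure $dy\,ds/s$. Let $\Pi_k$ be this measure restricted to
$$F_k=\{(y,s):1\le s\le e^k,\ \|y\|\le ke^k\}$$
and normalized to have mass one. The points with $e^\beta\le s\le e^{k-\beta}$ and $\|y\|\le(k-1)e^k$ are mapped into $F_k$. For large $k$ they have $\Pi_k$-measure $(1-2\beta/k)(1-1/k)^n$, which tends to $1$. Hence $(\sigma_g)_\#\Pi_k-\Pi_k\to0$ in total variation.

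Let $\bar\mu_k=\int\mu_{y,s}\,d\Pi_k$, and pass to a subsequence converging vaguely to a measure $\mu$ of mass at most one. For continuous, compactly supported $w\ge0$, averaging (9) gives
$$\int w\circ g\,d\bar\mu_k\le e^\varepsilon\int w\,d\bar\mu_k+o(1).$$
Thus $g_\#\mu\le e^\varepsilon\mu$ for every move.

For compact $E$ we have $\limsup_k\bar\mu_k(E)\le\mu(E)$. Since $K$ is not degenerate, it follows that $\mu\ne0$. The normalization $\hat\mu\ge\mu$ is then the law of an $\varepsilon$-private noise $X$.

Moves with $t=0$ give $\hat\mu(A)\le e^\varepsilon\hat\mu(A+u)$ for $u\in\mathbb B$. Averaging over $u$ yields
$$\hat\mu(A)\le e^\varepsilon|A|/|\mathbb B|. \tag{10}$$
In particular, spheres are $\hat\mu$-null.

Each set $\{\Phi\le\lambda\}$ is empty, all of $\mathbb R^n$, or a centered ball (open or closed). In every case,
$$\hat\mu(\Phi>\lambda)\le\liminf_k\bar\mu_k(\Phi>\lambda).$$
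Integrating over $\lambda$ and using Fatou's lemma gives $\mathbb E\Phi(X)\le\liminf_k\int\Phi\,d\bar\mu_k\le\mathcal R_\Phi(K)$. ∎

## Appendix B. Proof of Theorem 2

Let $\rho$ be admissible and $f(x)=\rho(\|x\|)$. For every move, $\|e^tx+u\|\le T_t(\|x\|)$. Monotonicity and (5) give
$$f(e^tx+u)\ge e^{-\varepsilon-nt}f(x)\qquad\text{for all }x. \tag{11}$$
The density of $e^tX+u$ at the point $e^tx+u$ is $e^{-nt}f(x)$. So (11) implies privacy.

Conversely, let $\mu$ be the law of an $\varepsilon$-private noise. The argument for (10) shows that $\mu$ has a bounded density. By Lebesgue's differentiation theorem, one bounded Borel version is
$$f(x)=\limsup_{h\downarrow0}\frac{\mu(x+h\mathbb B)}{|h\mathbb B|}.$$
Apply $g_\#\mu\le e^\varepsilon\mu$ to the ball $g(x+h\mathbb B)=g(x)+e^th\mathbb B$ and let $h\downarrow0$. This shows that $f$ satisfies (11) at every point and for every move. Therefore
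$$e^t\{f>\lambda\}+\min(1,e^t)\,\mathbb B\ \subseteq\ \{f>\lambda e^{-\varepsilon-nt}\}.$$
Whenever $R(\lambda)>0$, the Brunn–Minkowski inequality gives
$$R(\lambda e^{-\varepsilon-nt})\ge T_t(R(\lambda)).$$

Let $\rho$ be the profile in (3). If $\rho(r)>\lambda$, then $R(\lambda)>r$, so $R(\lambda e^{-\varepsilon-nt})>T_t(r)$. By (3) again, $\rho(T_t(r))>\lambda e^{-\varepsilon-nt}$. Letting $\lambda\uparrow\rho(r)$ proves (5). Iterating (5) with $t=0$ from $\rho(0)>0$ shows that $\rho$ is positive.

Finally, for every $r>0$,
$$\int_{r\mathbb B}f=\int_0^\infty|\{f>\lambda\}\cap r\mathbb B|\,d\lambda\le\int_0^\infty\min\big(|\{f>\lambda\}|,|r\mathbb B|\big)\,d\lambda=\int_{r\mathbb B}f^*.$$
Hence $\|X^*\|\prec\|X\|$. ∎

## Appendix C. Proof of Proposition 2

### A. Admissibility

Let $\kappa_t=|t|/(e^{|t|}-1)$, with $\kappa_0=1$. Solving the linear equation shows that $T_t$ is the time-one map of
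$$\dot r=tr+\kappa_t,$$
and this flow preserves $[0,\infty)$. To prove (5), it suffices to show
$$V_\star'(r)\,(tr+\kappa_t)\le\varepsilon+nt\qquad(r\ge0,\ |t|\le\beta), \tag{12}$$
because integrating (12) along the flow gives $V_\star(T_t(r))-V_\star(r)\le\varepsilon+nt$.

The function $x/(e^x-1)=\frac x2\coth\frac x2-\frac x2$ is convex, since
$$(x\coth x)''=\frac{2(x\coth x-1)}{\sinh^2x}\ge0.$$
As $V_\star'\ge0$, the difference of the two sides of (12) is convex in $t$ on each of $[-\beta,0]$ and $[0,\beta]$. We need only check three values.

- For $t=0$, (12) is the cap $V_\star'\le\varepsilon$.
- For $t=\beta$, it suffices that $V_0'(r)(a+r)\le\alpha+n$. Equality holds for $r\ge b$. For $r<b$, the left side is at most $(\alpha/a)(a+b)=\alpha+n$.
- For $t=-\beta$, it suffices that $V_0'(r)(a-r)\le\alpha-n$. Equality holds for $r<b$. For $r\ge b$, the left side is at most $(\alpha/a)(a-b)=\alpha-n$.

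### B. Comparison of the densities

The difference $V_0-V_\star$ increases from $0$ to $\Delta=\int_0^\infty(V_0'-\varepsilon)_+$. After normalization, $f_\star\le e^\Delta f_0$.

The integrand vanishes outside the interval $[r_1,r_2]$ of Section V-A, which contains $b$. If $r_1<0$, extend the first formula for $V_0'$ to $[r_1,0)$. This can only increase the integral. We have
$$a-b=\kappa(a-r_1),\qquad a+b=\kappa(a+r_2),\qquad \varepsilon(r_2-r_1)=2\alpha(1-\kappa).$$
Therefore
$$\Delta\le(\alpha-n)\log\frac1\kappa+(\alpha+n)\log\frac1\kappa-2\alpha(1-\kappa)=2\alpha\Big(\log\frac1\kappa-1+\kappa\Big).$$

Apply (4) with $x=\beta$ and $\theta=(1-\kappa)/\beta\in[0,1/2]$. Since $1-\theta+\theta e^\beta=1/\kappa$, we obtain $\log(1/\kappa)\le1-\kappa+\beta^2/8$. Thus $\Delta\le\alpha\beta^2/4=\varepsilon\beta/4$. ∎

## Appendix D. Proofs of Lemmas 1–3

### A. Proof of Lemma 1

Let $z_b$ be the time at which the clock reaches $b$, and put $\psi(z)=V_0(r(z))$. Then $\psi'=\varepsilon-n\beta$ before $z_b$, and $\psi'=\varepsilon+n\beta$ after $z_b$. Moreover,
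$$m(z)\propto e^{-\psi(z)}r(z)^{n-1}r'(z),\qquad L(z)\propto\rho(r(z))\,e^{\psi(z)}.$$

*Monotonicity of $e^{\varepsilon z}m(z)$.* Before $z_b$ we have $r'\propto e^{-\beta z}$, so $e^{\varepsilon z}m(z)\propto(e^{\beta z}r(z))^{n-1}$. After $z_b$ we have $r'\propto a+r\propto e^{\beta z}$, so $e^{\varepsilon z}m(z)\propto(r(z)/(a+r(z)))^{n-1}$. Both expressions are nondecreasing. At $z_b$, the factor $r'$ jumps upward from $\beta(a-b)$ to $\beta(a+b)$, and the other factors are continuous.

*Properties of $L$.* Since $\rho$ is nonincreasing and $\psi'\le c$, the function $e^{-cz}L(z)$ is nonincreasing.

Fix $z$, let $\theta\in[0,1]$ be the length of $[z,z+1]\cap[0,z_b]$, and set $t=(1-2\theta)\beta$. Then $\psi(z+1)-\psi(z)=\varepsilon+nt$. Following the first flow for time $\theta$ and the second for time $1-\theta$ gives
$$r(z+1)=e^tr(z)+a\big(2e^{(\beta+t)/2}-e^t-1\big).$$
By the arithmetic–geometric mean inequality, $2e^{(\beta+t)/2}$ is at most both $e^\beta+e^t$ and $e^{\beta+t}+1$. The second term in the display is therefore at most both $1$ and $e^t$. This shows that $r(z+1)\le T_t(r(z))$. By (5),
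$$\rho(r(z+1))\ge\rho(T_t(r(z)))\ge e^{-(\psi(z+1)-\psi(z))}\rho(r(z)),$$
which is $L(z+1)\ge L(z)$. ∎

### B. Proof of Lemma 2

Let $\lambda=\int gLm$, which we may assume finite. Choose $y\ge0$ such that $g\le\lambda$ on $[0,y)$ and $g\ge\lambda$ on $(y,\infty)$.

*Periodization.* Let $h$ be the $1$-periodic function that agrees with $L$ on $[y,y+1)$. It is positive and bounded. By (6), $h\ge L$ on $[0,y)$ and $h\le L$ on $[y,\infty)$. Hence
$$\int(g-\lambda)hm\le\int(g-\lambda)Lm=0. \tag{13}$$

*Decomposition into staircases.* The function $G(z)=e^{-cz}h(z)$ is right-continuous and nonincreasing within each period. It does not increase at the junctions, because (6) gives $L((y+1)^-)\ge L(y+1)\ge L(y)$. It also satisfies $G(z+1)=e^{-c}G(z)$.

So $G(z)=\pi((z,\infty))$ for a nonzero finite measure $\pi$ on $(0,\infty)$ with $\pi(A+1)=e^{-c}\pi(A)$. Summing over periods,
$$G(z)=\int_{(0,1]}\sum_{k\ge0}e^{-ck}\mathbf 1\{\gamma+k>z\}\,\pi(d\gamma)=\frac1{e^c-1}\int_{(0,1]}e^{-c\lfloor z-\gamma\rfloor}\,\pi(d\gamma).$$
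Thus $h=(e^c-1)^{-1}\int_{(0,1]}e^{c\gamma}h_\gamma\,\pi(d\gamma)$ is a positive mixture of the $h_\gamma$. By (13), at least one $\gamma$ satisfies $\int(g-\lambda)h_\gamma m\le0$. ∎

### C. Proof of Lemma 3

Consider the $1$-periodic function
$$\Lambda(x)=\int_0^\infty\varepsilon e^{-\varepsilon w}h_\gamma(x+w)\,dw .$$
Put $\eta=n\beta=c-\varepsilon$. For $\xi\in[0,1]$, let $\theta=(e^{\eta\xi}-1)/(e^\eta-1)$ and $I=\int_0^1e^{\eta w}dw$. Then
$$\Lambda(\gamma+\xi)=\varepsilon e^{\varepsilon\xi}\int_\xi^\infty e^{-\varepsilon w+c\{w\}}dw=\varepsilon e^{\varepsilon\xi}\Big(\frac{I}{1-e^{-\varepsilon}}-\theta I\Big)=\Lambda(\gamma)\,e^{\varepsilon\xi}\big(1-\theta+\theta e^{-\varepsilon}\big).$$

Since $e^{\eta\xi}=1-\theta+\theta e^\eta$, inequality (4) with $x=\eta$ gives $0\le\xi-\theta\le\eta/8$. Applying (4) again with $x=-\varepsilon$ gives
$$0\le\varepsilon(\xi-\theta)\le\log\frac{\Lambda(\gamma+\xi)}{\Lambda(\gamma)}\le\varepsilon(\xi-\theta)+\frac{\varepsilon^2}8\le\frac{\varepsilon c}8. \tag{14}$$

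By hypothesis, $m(z)=e^{-\varepsilon z}\nu([0,z])$ almost everywhere, for some measure $\nu$ on $[0,\infty)$. Write $x\vee y=\max(x,y)$. Tonelli's theorem yields
$$\int_y^\infty h_\gamma m=\int\Lambda(x\vee y)\,\frac{e^{-\varepsilon(x\vee y)}}\varepsilon\,\nu(dx),\qquad \int_y^\infty m=\int\frac{e^{-\varepsilon(x\vee y)}}\varepsilon\,\nu(dx).$$
By (14), $\int_y^\infty h_\gamma m\ge\Lambda(\gamma)\int_y^\infty m$ and $\int_0^\infty h_\gamma m\le e^{\varepsilon c/8}\Lambda(\gamma)$. Dividing proves the lemma. ∎

## Appendix E. Proof of Corollary 2

Since $\beta\le\varepsilon/n\to0$, we have $\kappa\to1$ and $b=\kappa n/\varepsilon\sim n/\varepsilon$.

The variable $U=\log(\|X_0\|/b)$ has density proportional to $e^{-Q(u)}$, where $Q'(u)=rV_0'(r)-n$ at $r=be^u$. For $u<0$, the bound $V_0'\le\alpha/a$ gives
$$Q'(u)\le-n(1-e^u)\le-n\tanh(|u|/2).$$
For $u>0$, the inequality $\alpha\ge n$ gives
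$$Q'(u)=n\Big(\frac{(\alpha+n)e^u}{\alpha+ne^u}-1\Big)\ge n\Big(\frac{2e^u}{1+e^u}-1\Big)=n\tanh(u/2).$$

Condition on the sign of $U$ and compare densities. This shows that $|U|\prec W_n$, where $W_n$ has density proportional to $\cosh(u/2)^{-2n}$ on $[0,\infty)$. By Laplace's method, $\mathbb Ee^{pW_n}\to1$. Also, for fixed $\tau>0$, $\Pr(W_n\ge\tau)$ decays exponentially in $n$.

*Upper bound.* By (8),
$$\mathbb E\|X_\star\|^p\le(b/\kappa)^p\,\mathbb Ee^{pW_n}=(1+o(1))(n/\varepsilon)^p.$$

*Lower bound.* Decreasing $\beta$ can only decrease $\mathrm{OPT}$, so we may assume $n\beta<\varepsilon$. By Corollary 1 and Lemmas 1 and 2, it suffices to bound the cost under each normalized density $h_\gamma m$.

Since $1\le h_\gamma\le e^{2\varepsilon}$, such a density gives the radii below $e^{-\tau}b$ probability at most $e^{2\varepsilon}\Pr(W_n\ge\tau)$. This tends to zero because $\varepsilon=o(n)$. Hence
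$$\mathrm{OPT}(\|\cdot\|^p)\ge(1-o(1))\,e^{-p\tau}(n/\varepsilon)^p$$
for every fixed $\tau>0$, which proves the claim. ∎
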